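# The box dimension of Navier–Stokes singularities: the barrier 15/13 and a bound beyond it

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known bound for the parabolic box-counting dimension of the singular set of a suitable weak solution of the three-dimensional Navier–Stokes equations is 15/13. We show that this is exactly the limit of arguments based on the local energy inequality and the pressure equation: there is a solution of Scheffer's Navier–Stokes inequality whose singular set has box dimension 15/13. In particular, the box-counting analogue of the Caffarelli–Kohn–Nirenberg theorem is false for the inequality. Using the momentum equation, we pass this barrier and prove the bound 25/23 for suitable weak solutions. We also determine the optimal Hausdorff and box dimension bounds, 1 and 15/13, for Koch's liquid crystal inequality.

## 1. Introduction

For $z=(x,t)$ put
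$$Q_r(z)=B_r(x)\times(t-r^2,t),\qquad Q_r^*(z)=B_r(x)\times(t-r^2,t+r^2).$$
Let $N(S,r)$ be the least number of cylinders $Q^*_r$ covering $S$, and let
$$\dim_B S=\limsup_{r\to0}\frac{\log N(S,r)}{\log(1/r)}.$$
We write $\mathcal P^k$ for parabolic Hausdorff measure. The parabolic distance is $\max(|x-x'|,|t-t'|^{1/2})$.

A pair $(u,p)$, locally in $(L^\infty_tL^2_x\cap L^2_tH^1_x)\times L^{3/2}$, solves the **Navier–Stokes inequality** if $\operatorname{div}u=0$, $-\Delta p=\partial_i\partial_j(u_iu_j)$, and
$$(\partial_t-\Delta)\tfrac12|u|^2+|\nabla u|^2+\operatorname{div}\big((\tfrac12|u|^2+p)u\big)\le0 \tag{1.1}$$
in distributions. It is a **suitable weak solution** if also $\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0$.

Koch [Ko1, Ko2] introduced the corresponding notion for the Lin–Liu model of liquid crystals. Put
$$w=(u,\nabla d),\qquad (\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd,\qquad \mathcal F(w)=\tfrac12|w|^2u+(\nabla d\odot\nabla d)u.$$
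Assume locally that $d\in L^\infty_tL^4_x$, $w\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^{3/2}$. The triple $(u,d,p)$ solves the **liquid crystal inequality** if
$$\operatorname{div}u=0,\qquad -\Delta p=\operatorname{div}\operatorname{div}(u\otimes u+\nabla d\odot\nabla d),$$
and there is a constant $\bar C$ such that, for all test functions $\phi\ge0$ and almost every $t$,
$$\begin{aligned}\int|w|^2\phi\,dx\Big|_{t}+\int^t\!\!\int|\nabla w|^2\phi\le\bar C\int^t\Big\{&\int\big(|w|^2|\phi_t+\Delta\phi|+|d|^2|\nabla d|^2\phi\big)dx\\&+\Big|\int(\mathcal F(w)+pu)\cdot\nabla\phi\,dx\Big|\Big\}d\tau .\end{aligned}\tag{1.2}$$
No maximum principle for $d$ is available. Solutions of the Navier–Stokes inequality belong to this class, with $d=0$.

The singular set $\Sigma$ consists of the interior points having no neighbourhood on which $w$ is essentially bounded. The forward-singular set $\Sigma_-\subset\Sigma$ consists of the points $z$ such that $w$ is essentially unbounded on every $Q_r(z)$.

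### Previous results

Caffarelli, Kohn and Nirenberg [CKN] proved $\mathcal P^1(\Sigma)=0$ for suitable weak solutions. Scheffer [S1, S2] observed that their proof needs only the inequality, and showed that for the inequality the Hausdorff dimension bound 1 is optimal; see also [O].

A long series of papers has worked towards the same bound for the box dimension.

| Authors | Bound |
|---|---|
| Robinson–Sadowski [RS] | 5/3 |
| Kukavica [Ku] | 135/82 |
| Kukavica–Pei [KP] | 45/29 |
| Koh–Yang [KY] | 95/63 |
| Wang–Wu [WW] | 360/277 |
| Ren–Wang–Wu [RWW] | 975/758 |
| He–Wang–Zhou [HWZ] | 2400/1903 |
| Wang–Yang [WY] | 7/6 |
| Lu–Chi–Ren [LCR], October 2026 | 15/13 ≈ 1.154 |

For the full Lin–Liu system, where $d$ is bounded, Lin and Liu [LL] proved $\mathcal P^1(\Sigma)=0$, and Q. Liu [L1, L2] obtained the box bounds 95/63 and 835/613. For the liquid crystal inequality without further assumptions, Koch proved that $\Sigma$ has parabolic Hausdorff dimension at most 9/2 [Ko1], and that $\Sigma_-$ locally has box dimension at most 55/13 [Ko2].

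### New results

Below, $\mathcal K$ is any compact subset of the space-time domain.

**Theorem A.** *Every suitable weak solution of the Navier–Stokes equations satisfies $N(\Sigma\cap\mathcal K,r)=o(r^{-25/23})$. In particular,*
$$\dim_B(\Sigma\cap\mathcal K)\le 25/23\approx1.087.$$

**Theorem B.** *There is a solution of the Navier–Stokes inequality on $\mathbb T^3\times(0,\infty)$, with $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^{5/3}$, whose singular set is compact and satisfies*
$$\dim_B\Sigma=\dim_B\Sigma_-=15/13.$$

**Theorem C.** *Every solution of the liquid crystal inequality satisfies $\mathcal P^1(\Sigma)=0$ and $N(\Sigma\cap\mathcal K,r)=o(r^{-15/13})$.*

For $d=0$, the exponents in Theorem C are those of [CKN] and [LCR]. The new point is that they hold with no extra hypothesis on $d$. They are optimal by [S2] and Theorem B, so the sharp exponent in the problem of [Ko2] is 15/13.

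Theorems A and B together show that the equations have strictly better partial regularity than the inequality. We do not decide whether the bound 1 holds for the equations.

### Where the exponents come from

The following heuristic is not used in the proofs. Since $u\in L^{10/3}$, at most about $U^{-10/3}r^{-5}$ cylinders of radius $r$ carry speed $U$.

Under the inequality, a singularity can draw its energy from an ambient flow of speed $U$, at a cost of about $1/U$. So there can be about $U$ such singularities. Equating $U$ with $U^{-10/3}r^{-5}$ gives the count $r^{-15/13}$.

For the equations, Galilean invariance removes the ambient flow during the time $r/U$ in which the fluid crosses the cylinder. The cost rises to $(r/U)^{1/2}$, and the same calculation gives $r^{-25/23}$.

Section 2 adapts the backward heat kernel induction of Scheffer and [CKN]. Subtracting the flux of the mean is also used in [LCR]. The frame following the mollified flow in Section 3 is due to Vasseur [V]. From Scheffer's constructions we take switching between fields, rapid oscillation in time, the use of swirl to prescribe the speed, and pressure interaction between disjointly supported fields. The new ingredients are concentration of a fixed fraction of the energy into arbitrarily small balls, and the repeated creation of singularities in a uniform flow at nearly minimal cost.

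## 2. A regularity criterion at one scale

In this section $(u,d,p)$ solves the liquid crystal inequality near $\overline{Q_r}$, where $Q_r=B_r\times I_r$ has its top centre at the origin. Constants depend only on $\bar C$. Put
$$D=\int_{Q_r}|\nabla w|^2,\qquad V=\Big(r^{-5}\int_{Q_r}|w|^2\Big)^{1/2},\qquad \Pi=r^{-4}\int_{I_r}\inf_c\|p-c\|_{L^1(B_r)}\,dt,$$
and $K=\operatorname{ess\,sup}_{I_r}\|d\|_{L^6(B_r)}^2$, which is finite by Sobolev embedding. Let $\Gamma(x)=1/(4\pi|x|)$.

**Proposition 2.1.** *There is $\varepsilon_*>0$ with the following property. Let $M=r^{-1}+V+\Pi$. If $Kr\le\varepsilon_*$ and $DM\le\varepsilon_*$, then $|w|\lesssim M$ almost everywhere in $Q_{r/4}$.*

Let $r_k=2^{-k}r$ and $Q^k=B^k\times I^k=Q_{r_k}$. Let $\Pi_k$ be the quantity $\Pi$ for $Q^k$, and put
$$U_k^2=r_k^{-3}\Big(\operatorname*{ess\,sup}_{I^k}\int_{B^k}|w|^2+\int_{Q^k}|\nabla w|^2\Big),\qquad \delta_k^2=r_k^{-1}\int_{Q^k}|\nabla w|^2.$$
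Note that $\delta_k\le r_kU_k$.

**Lemma 2.2.** *For all $n\ge0$,*
$$\Pi_n\lesssim\Pi_0+\delta_0U_0+\sum_{j\le n}2^{j-n}\delta_jU_j,\tag{2.1}$$
$$U_{n+1}^2\lesssim U_0^2+(\Pi_0+\delta_0U_0)\max_{k\le n}U_k+\sum_{j\le k\le n}2^{j-k}\delta_jU_jU_k+K\sum_{k\le n}r_kU_k^2.\tag{2.2}$$

*Proof.* The case $n=0$ is trivial, so let $n\geq1$.

*Pressure.* Put $g=\operatorname{div}(u\otimes u+\nabla d\odot\nabla d)$, so that $|g|\lesssim|w||\nabla w|$. In $B_r$ write $p=p'+h$, where $p'=\operatorname{div}\Gamma*(g1_{B_r})$. Then $h$ is harmonic, and
$$\|\nabla h\|_{L^\infty(B_{3r/4})}\lesssim r^{-4}\inf_c\|p-c\|_{L^1(B_r)}+r^{-3}\|g\|_{L^1(B_r)}.\tag{2.3}$$
Sobolev's inequality gives $\|w\|_{L^2(I^j;L^3(B^j))}\lesssim r_j^2U_j$. By Hölder's inequality, for $j\le k$,
$$\int_{I^j}\|g\|_{L^{6/5}(B^j)}\lesssim r_j^{5/2}\delta_jU_j,\qquad \int_{I^k}\|g\|_{L^1(B^j)}\lesssim r_kr_j^2\delta_jU_j.$$
In particular, the time integral of (2.3) is $\lesssim\Pi_0+\delta_0U_0$.

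For $k\ge1$, split $g$ into its parts on $B^{k-1}$ and on the annuli $B^j\setminus B^{j+1}$, $j\le k-2$. For the first part, use that convolution with $\nabla\Gamma$ maps $L^{6/5}$ to $L^2$. The $j$th annulus contributes at most $Cr_j^{-3}\|g\|_{L^1(B^j)}$ to $|\nabla p'|$ on $B^k$. Hence
$$r_k^{-5/2}\int_{I^k}\inf_c\|p'-c\|_{L^2(B^k)}\,dt\lesssim\sum_{j<k}2^{j-k}\delta_jU_j.\tag{2.4}$$
This and (2.3) prove (2.1).

*Energy.* Let $\chi_k$ be standard cutoffs, equal to 1 on $Q^{k+1}$ and vanishing near the parabolic boundary of $Q^k$. Test (1.2) with $\phi=\chi_1G$, where
$$G=(r_n^2-t)^{-3/2}\exp\Big(-\frac{|x|^2}{4(r_n^2-t)}\Big).$$
We have $\phi\gtrsim r_n^{-3}$ on $Q^{n+1}$, so the left side controls $U_{n+1}^2$. Since $|\phi_t+\Delta\phi|\lesssim r^{-5}$, the first term on the right is $\lesssim U_0^2$.

Write $\phi=\sum_{k=1}^n\phi_k$, with $\phi_k=(\chi_k-\chi_{k+1})G$ for $k<n$ and $\phi_n=\chi_nG$. For $t<0$, each $\phi_k$ vanishes outside $Q^k$ and satisfies $|\phi_k|+r_k|\nabla\phi_k|\lesssim r_k^{-3}$. The term containing $|d|^2\phi_k$ is therefore
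$$\lesssim r_k^{-3}K\|w\|^2_{L^2(I^k;L^3(B^k))}\lesssim Kr_kU_k^2.$$

Let $\bar w(t)$ be the mean of $w$ on $B^k$, and let $\tilde w=w-\bar w$. Since $\int\nabla\phi_k\,dx=0$, we may subtract $\mathcal F(\bar w)$. Using Poincaré's inequality and $\int|\tilde w|^3\le\|\tilde w\|_2\|\tilde w\|_4^2$, the cubic term is at most a constant times
$$r_k^{-4}\int_{Q^k}\big(U_k^2|\tilde w|+|\tilde w|^3\big)\lesssim\delta_kU_k^2+r_k^{-1}\delta_k^2U_k\lesssim\delta_kU_k^2.$$

As $\operatorname{div}u=0$, the term $p'u\cdot\nabla\phi_k$ contributes at most $CU_k$ times (2.4).

Finally, $\int hu\cdot\nabla\phi\,dx=-\int\phi\,u\cdot\nabla h\,dx$. Given $t$, let $m\le n$ be the largest index with $t\in I^m$. Then $G\lesssim r_m^{-3}$ on $B^m$, and $G\lesssim r_mr_k^{-4}$ on $B^k\setminus B^{k+1}$ for $k<m$. Thus $\int\phi|u|\,dx\lesssim\max_{k\le n}U_k$. Together with (2.3), this proves (2.2). ∎

*Proof of Proposition 2.1.* We first show that $U_1\lesssim M$. Rescale to $r=1$. The coefficient $|d|^2$ in (1.2) becomes a function with $L^\infty_tL^3_x$ norm $Kr\le1$, and $D\le1$.

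Test with $\zeta^2$, where $\zeta=\zeta_1(x)\zeta_2(t)$ equals 1 on $Q_{1/2}$, $\zeta_1\in C_c^\infty(B_{3/4})$, and $\zeta_2$ vanishes near $t=-1$. Put $Y=\operatorname{ess\,sup}_{t<0}\|\zeta w\|_2$, and let $\bar w$ be the mean on $B_{1/2}$. Then $\zeta_2|\bar w|\lesssim Y$, so
$$\int\zeta\,|\mathcal F(w)-\mathcal F(\bar w)|\,dx\lesssim Y\|w\|_{L^4(B_1)}\|w-\bar w\|_{L^4(B_1)}\lesssim Y\|w\|_{H^1(B_1)}\|\nabla w\|_{L^2(B_1)}.$$
The time integral is $\lesssim YM$. The decomposition $p=p'+h$ gives
$$\int\inf_c\|p-c\|_{L^2(B_{3/4})}\,dt\lesssim\Pi+\int\|g\|_{L^{6/5}(B_1)}\,dt\lesssim M,$$
so the pressure term is also $\lesssim YM$. The remaining terms are $\lesssim M^2$. Thus $Y^2+\int\zeta^2|\nabla w|^2\lesssim M^2+YM$, and $U_1\lesssim M$.

Now take $z'\in Q_{r/4}$ and apply Lemma 2.2 to $Q_{r/4}(z')\subset Q_{r/2}$. For this cylinder, $U_0+\Pi_0\lesssim M$ and $\delta_0\le1$. Suppose that $U_k\le LM$ for all $k\le n$. Then
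$$\sum_{k\le n}\delta_k\le\sum_k\min\{(D/r_k)^{1/2},\,LMr_k\}\lesssim(LMD)^{1/3}\le(L\varepsilon_*)^{1/3}.$$
By (2.2),
$$U_{n+1}^2\le CM^2\big(1+L+L^2(L\varepsilon_*)^{1/3}+L^2\varepsilon_*\big)\le L^2M^2,$$
if we choose $L$ large and then $\varepsilon_*$ small. So $U_k\le LM$ for all $k$ and all $z'$. Lebesgue's differentiation theorem finishes the proof. ∎

## 3. The upper bounds

Let
$$H=|\nabla w|^2+|w|^{10/3}+|\nabla p|^{5/4}.$$
This function is locally integrable. Indeed, $w\in L^{10/3}_{\rm loc}$ and $g\in L^{5/4}_{\rm loc}$, so we can apply the Calderón–Zygmund theorem to $\nabla p'$ and (2.3) to $\nabla h$.

Consider the condition
$$\int_{Q_r^*(z_0)}H\le\eta r^a,\qquad 0<\eta\le1,\quad a<5.\tag{3.1}$$
By Hölder's inequality it implies
$$\Big(r^{-5}\int_{Q_r^*}|w|^2\Big)^{1/2}\lesssim r^{3(a-5)/10},\qquad r^{-3}\int_{Q_r^*}\big(|\nabla p|+|w||\nabla w|\big)\lesssim r^{2+4(a-5)/5}.\tag{3.2}$$

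Suppose that, for some fixed $\eta$ and every small $r$, condition (3.1) at $z_0\in\mathcal K$ implies $z_0\notin\Sigma$. Then
$$N(\Sigma\cap\mathcal K,r)=o(r^{-a}).\tag{3.3}$$
To see this, take a maximal $2r$-separated subset of $\Sigma\cap\mathcal K$. The cylinders $Q^*_r$ about its points are disjoint. If $E_r$ is their union, their number is at most $\eta^{-1}r^{-a}\int_{E_r}H$. Hence $|E_r|=O(r^{5-a})$, so $\int_{E_r}H\to0$, and (3.3) follows.

### Proof of Theorem C

Assume (3.1) with $a=15/13$, and put $z'=(x_0,t_0+r^2/32)$. Then $Q_r(z')\subset Q^*_r(z_0)$, and $Q_{r/4}(z')$ is a neighbourhood of $z_0$. By (3.2) and Poincaré's inequality, on $Q_r(z')$ we have
$$D\le\eta r^{15/13},\qquad V\lesssim r^{-15/13},\qquad\Pi\lesssim r^{-14/13}.$$
Proposition 2.1 applies when $\eta$ and $r$ are small. Now (3.3) gives the box-counting estimate.

For the Hausdorff estimate, suppose that $\rho^{-1}\int_{Q^*_\rho(z_0)}|\nabla w|^2\le\eta^2$ for all $\rho\le r$. Decreasing $r$, we may assume $Kr\le\eta$, with $K$ computed on $Q^*_r(z_0)$.

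Fix $n$ and apply Lemma 2.2 to $Q_r(z_n)$, where $z_n=(x_0,t_0+r_n^2/32)$. We have $\delta_k\le\eta$ for $k\le n$, and $U_0+\Pi_0\le M_0$ with $M_0$ independent of $n$. If $U_k\le LM_02^{k/2}$ for $k\le m<n$, then (2.2) gives
$$U_{m+1}^2\le CM_0^2\big(1+L2^{m/2}+\eta L^22^m\big).$$
The induction closes for $L$ large and $\eta$ small, depending only on $\bar C$. With (2.1), we obtain $U_n+\Pi_n\lesssim LM_02^{n/2}$. On $Q_{r_n}(z_n)$, therefore,
$$DM\lesssim\eta^2\big(1+LM_0r2^{-n/2}\big).$$
For large $n$, Proposition 2.1 shows that $z_0$ is regular.

Thus $\limsup_{\rho\to0}\rho^{-1}\int_{Q^*_\rho(z)}|\nabla w|^2\ge\eta^2$ at every $z\in\Sigma$. The usual Vitali covering argument [CKN, §6] gives $\mathcal P^1(\Sigma)=0$. ∎

### Proof of Theorem A

Assume (3.1) with $a=25/23$, $z_0=(0,0)$ and $r\leq1$. Put
$$\rho=\theta r^{25/23},\qquad I=(-\rho^2,\rho^2),\qquad D_*=\int_{Q_r^*}|\nabla u|^2.$$
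We will choose an absolute constant $\theta\le1/8$, and then $\eta\ll\theta$. Thus $D_*\le(\eta/\theta)\rho\le\rho$. The two bounds in (3.2) are now $r^{-27/23}$ and $r^{-26/23}$. Let $\psi_\sigma$ be a standard radial mollifier supported in $B_\sigma$.

**Step 1: a mollified trajectory stays in the ball.** Let $m(t)=\int u\psi_r\,dx$. The momentum equation gives
$$m'=\int\big(u\Delta\psi_r-\psi_r(u\cdot\nabla u+\nabla p)\big)dx.$$
By (3.2), both the average of $|m|$ and the total variation of $m$ on $(-r^2,r^2)$ are $\lesssim r^{-27/23}$. Hence $\sup|m|\lesssim r^{-27/23}$.

The field $u_\rho=\psi_\rho*u$ is locally bounded together with its spatial derivatives, and the equation gives $\partial_tu_\rho\in L^{3/2}_tL^\infty_x$ locally. Solve
$$X'=u_\rho(X,t),\qquad X(0)=0.$$
As long as $|X|\le r/4$,
$$|X'-m|\lesssim\rho^{-1/2}\|u-m\|_{L^6(B_r)}\lesssim\rho^{-1/2}\|\nabla u\|_{L^2(B_r)}.$$
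For $t\in I$ this yields
$$|X(t)|\lesssim\rho^2r^{-27/23}+\rho^{1/2}D_*^{1/2}\le(\theta^2+\theta)r.$$
Fix $\theta$ so small that this forces $|X|<r/4$ throughout $I$. We have $X\in W^{2,3/2}(I)$.

**Step 2: change of frame.** Define
$$v(y,t)=u(X(t)+y,t)-X'(t),\qquad P(y,t)=p(X(t)+y,t)+X''(t)\cdot y.$$
Then $(v,P)$ is a suitable weak solution on $B_{r/4}\times I$. The equation is a direct computation. The local energy inequality follows by subtracting from (1.1) the scalar product of the momentum equation with $X'$, and changing variables. The test functions required are smooth in space and $W^{1,3/2}$ in time, and are admissible by approximation.

By construction $\int v\psi_\rho\,dy=0$. Poincaré's inequality gives
$$\int_I\int_{B_\rho}|v|^2\lesssim\rho^2D_*\le\rho^3.\tag{3.4}$$
Put $c(t)=\int\psi_\rho\nabla P\,dy$. Testing the equation for $v$ with $\psi_\rho$ and using (3.4), we get
$$c(t)=\int\big(v\Delta\psi_\rho+v\,(v\cdot\nabla\psi_\rho)\big)dy,\qquad\int_I|c|\,dt\lesssim\rho^{-1}.\tag{3.5}$$

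**Step 3: oscillation of the pressure gradient.** In $B_r$ write $p=p_1+h_1$, where $p_1=\Gamma*(1_{B_r}\partial_iu_j\partial_ju_i)$ and $h_1$ is harmonic. For any ball $B$ of radius $\sigma$,
$$\int_B|\nabla p_1|\,dx\lesssim\sigma\|\nabla u\|_{L^2(B_r)}^2.$$
Consequently,
$$\int_I\|\nabla^2h_1\|_{L^\infty(B_{r/2})}\,dt\lesssim r^{-4}\int_{Q^*_r}|\nabla h_1|\lesssim r^{-1}\big(r^{-26/23}+r^{-2}D_*\big)\lesssim r^{-49/23}.$$
The acceleration $X''$ cancels in $\nabla P-c$. Therefore
$$\rho^{-3}\int_I\int_{B_\rho}|\nabla P-c|\lesssim\rho^{-2}D_*+\rho\,r^{-49/23}\lesssim\rho^{-1},\tag{3.6}$$
since $\rho^2r^{-49/23}=\theta^2r^{1/23}\le1$.

**Step 4: conclusion.** By (3.4)–(3.6), the pair $(v,P)$ satisfies $V+\Pi\lesssim\rho^{-1}$ on $Q_\rho(0,\rho^2/32)$. Hence $DM\lesssim\eta/\theta$ there. For small $\eta$, Proposition 2.1 shows that $v$ is bounded near the origin. Since $X(0)=0$ and $X'$ is bounded, so is $u$. Theorem A follows from (3.3). ∎

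## 4. Transitions and fast switching

The rest of the paper proves Theorem B. Auxiliary notation from Sections 2 and 3, other than $\Gamma$, is no longer in force. We work on a flat cubic torus of arbitrary side length.

For a divergence-free field $w$, let $p[w]$ be the mean-zero solution of $-\Delta p=\partial_i\partial_j(w_iw_j)$, and put
$$\mathcal B(w)=w\cdot\nabla w+\nabla p[w].$$
The field $\mathcal B(w)$ is divergence-free and depends linearly on $w\otimes w$. For smooth $w$, inequality (1.1) says that $w\cdot(\partial_tw-\Delta w+\mathcal B(w))\le0$.

After lifting to $\mathbb R^3$, we have $\nabla p[w]=\nabla\partial_i\partial_j\Gamma*(w_iw_j)$, and the kernel is $O(|x|^{-4})$ away from the origin. Split $\Gamma$ smoothly at radius $R$, and in the inner part move two derivatives onto $w\otimes w$. This gives, for every $R>0$,
$$\|\nabla p[w]\|_\infty\lesssim R^{-1}\|w\otimes w\|_\infty+R\|\nabla^2(w\otimes w)\|_\infty.\tag{4.1}$$

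For nonnegative $a,a'\in L^2$, write **$a\rightsquigarrow a'$ in time $T$** if there is a divergence-free $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ such that
$$\int a'^2\phi(T)+2\iint|\nabla u|^2\phi\le\int a^2\phi(0)+\iint\Big(|u|^2(\phi_t+\Delta\phi)+(|u|^2+2p[u])\,u\cdot\nabla\phi\Big)\tag{4.2}$$
for every $\phi\ge0$ that is smooth up to $t=0$ and $t=T$. We call this a *transition*. The following properties will be used repeatedly.

- One may increase $a$ or decrease $a'$.
- Transitions can be concatenated.
- Testing with functions of $t$ bounds both $\operatorname{ess\,sup}_t\|u\|_2^2$ and $2\iint|\nabla u|^2$ by $\|a\|_2^2$.
- If $a_0\rightsquigarrow a_1\rightsquigarrow\cdots$ in finite total time and $a_k\to a_\infty$ almost everywhere, then $a_0\rightsquigarrow a_\infty$.

For the last property, the energy bound gives $u\in L^{10/3}$ and $p[u]\in L^{5/3}$ on the whole interval. One then passes to the limit in (4.2) by Fatou's lemma and dominated convergence.

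**Lemma 4.1 (switching).** *Let $w_j,Y_j,Z_j$, $1\le j\le J$, be smooth divergence-free fields for $t\in[0,T]$. Suppose that all $w_j$ have the same modulus $a(x,t)>0$, and that $Y_1=0$. Put $w_{J+1}=w_1$ and $Y_{J+1}=0$. Assume that, everywhere,*
$$w_j\cdot\big(\partial_tw_j-\Delta w_j+\mathcal B(w_j)+Z_j-Y_j\big)<0,\tag{4.3}$$
$$w_j\cdot Z_j-w_{j+1}\cdot Y_{j+1}\ge0.\tag{4.4}$$
*Then $a(0)\rightsquigarrow a(T)$ in time $T$, through a bounded field with $|u|\ge a/2$. The same statement holds for any positive viscosity.*

*Proof.* Adding a small positive multiple of $w_j$ to $Z_j$ makes (4.4) strict and preserves (4.3). Divide $[0,T]$ into $nJ$ intervals of length $\tau$, labelled cyclically by $1,\dots,J$. On an interval $[t',t'+\tau]$ with label $j$, put
$$u=w_j+\tau Y_j+(t-t')(Z_j-Y_j).$$
Then $u\cdot(\partial_tu-\Delta u+\mathcal B(u))$ differs from the left side of (4.3) by $O(\tau)$. At a junction, $|u|^2$ jumps by
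$$2\tau(w_{j+1}\cdot Y_{j+1}-w_j\cdot Z_j)+O(\tau^2).$$
By compactness, both quantities are negative for small $\tau$. Also $|u(0)|=a(0)$, and
$$|u(T)|^2=a(T)^2+2\tau w_J\cdot Z_J+O(\tau^2)\ge a(T)^2.$$
Multiplying by $\phi$, integrating on each interval and summing gives (4.2). ∎

Call a smooth, divergence-free, nowhere vanishing field $b$ on $[0,T]$ a **background** if $b\cdot(\partial_tb-\Delta b)<0$ everywhere.

**Corollary 4.2.** *If $b$ is a background, then $|b(0)|\rightsquigarrow|b(T)|$ in time $T$.*

*Proof.* Take $w_1=b$, $w_2=-b$, $Y_1=Z_2=0$, $Z_1=-\mathcal B(b)$ and $Y_2=\mathcal B(b)$. ∎

## 5. Concentrating energy

Fix a unit vector $e$ and cylindrical coordinates $(\rho,\theta,z)$ on $\mathbb R^3$ about the axis $\mathbb Re$. Let $O$ be the open unit ball with the axis removed, and let $\mathbb D=\{\rho>0,\ \rho^2+z^2<1\}$.

A *meridional field* is a field
$$v=\rho^{-1}(-\psi_ze_\rho+\psi_\rho e),\qquad\psi\in C_c^\infty(\mathbb D).$$
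It is divergence-free, as is every smooth swirl field $f(\rho,z)e_\theta$. Define the axisymmetric function
$$q[v]=\partial_i\partial_j\Gamma*\big(v\otimes v-|v|^2e_\theta\otimes e_\theta\big)_{ij}.$$
If $fe_\theta$ is smooth and compactly supported, and $f>|v|$ on $\operatorname{supp}v$, then the pressures on $\mathbb R^3$ satisfy
$$p\big[v+(f^2-|v|^2)^{1/2}e_\theta\big]=p[fe_\theta]+q[v].\tag{5.1}$$
Indeed, the double divergence of the mixed tensor is an axisymmetric scalar that is odd under $\theta\mapsto-\theta$, and hence is zero.

**Lemma 5.1.** *Every axisymmetric $g\in C_c^\infty(O)$ with $\int g=0$ is a finite sum $\sum_lv_l\cdot\nabla q[v_l']$, where for each $l$ the fields $v_l,v_l'$ are meridional and have disjoint supports.*

*Proof.* We first show that for each $y_0=(\rho_0,z_0)\in\mathbb D$ there are meridional fields $v',v''$, vanishing near $y_0$, such that $dq[v']$ and $dq[v'']$ are independent at $y_0$.

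Choose $\Psi\in C_c^\infty(\mathbb R^2)$ such that, for $\mathsf v=\nabla^\perp\Psi$, the matrix $\int\mathsf v\otimes\mathsf v$ is not a multiple of the identity. Let $\Gamma_2=-(2\pi)^{-1}\log|y|$. The planar pressure $P=\partial_i\partial_j\Gamma_2*(\mathsf v_i\mathsf v_j)$ has the nonzero leading term $\partial_i\partial_j\Gamma_2\int\mathsf v_i\mathsf v_j$ at infinity. So $\nabla P\ne0$ at some point outside $\operatorname{supp}\Psi$. Translate that point to the origin.

Let $v^\sigma$ be the meridional field with stream function $\sigma\rho_0\Psi((y-y_0)/\sigma)$, and let $x_0\in\mathbb R^3$ have meridional coordinates $y_0$. In the integral for $\sigma\nabla q[v^\sigma](x_0)$, substitute $x=x_0+\sigma\xi$. The tensor in the integrand is uniformly bounded and vanishes for $|\xi|\le c$, while the kernel is $O(|\xi|^{-4})$. Dominated convergence applies as $\sigma\to0$.

The limiting tensor is $\mathsf v\otimes\mathsf v-|\mathsf v|^2e_\theta(x_0)\otimes e_\theta(x_0)$, and it is constant in the direction $e_\theta(x_0)$. Integration in that direction kills the second term and replaces derivatives of $\Gamma$ by those of $\Gamma_2$. Thus
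$$\sigma\nabla q[v^\sigma](x_0)\to\nabla P(0)\neq0.$$
Rotating $\Psi$ by a right angle rotates this limit by a right angle. This proves the claim.

The form $\rho g\,d\rho\wedge dz$ is compactly supported in $\mathbb D$ and has integral zero. So it equals $d\omega$ for a compactly supported one-form $\omega$. By the claim and a partition of unity,
$$\omega=\sum_l\psi_l\,dq[v_l'],$$
with $\psi_l\in C_c^\infty(\mathbb D)$ supported away from $v'_l$. Let $v_l$ have stream function $\psi_l$. The identity $d\psi_l\wedge dq=\rho\,(v_l\cdot\nabla q)\,d\rho\wedge dz$ finishes the proof. ∎

Fix the smooth swirl
$$F(x)=f_0e_\theta=\exp\Big(-\frac1{1-|x|^2}\Big)\,e\times x\qquad(|x|<1),$$
extended by zero. We have $0<f_0\le1$ on $O$. For radial $\varphi$, $\Delta(\varphi\,e\times x)=(\varphi''+4\varphi'/|x|)\,e\times x$. It follows that
$$F\cdot\Delta F\ge-Cf_0^2.\tag{5.2}$$

**Proposition 5.2 (concentration).** *There is an absolute constant $c_1\in(0,1)$, and for each $\lambda\in(0,1/10)$ there are $\varepsilon=\varepsilon(\lambda)\in(0,1/10)$ and $\mu=\mu(\lambda)>0$, with the following property.*

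*Let $A,\ell>0$ and $T=\mu\ell/A$. Let $b$ be a background on $[0,T]$, and let $y_i$ be finitely many points. Assume that:*

1. *$A\ell\ge1/\varepsilon$, and the lifts of the $y_i$ to $\mathbb R^3$ are $\ell/\varepsilon$-separated;*
2. *$b=\beta(t)e$ on each $B_\ell(y_i)$, with $|\beta|\le\varepsilon A$;*
3. *$|\nabla p[b]|\le\varepsilon A^2/\ell$.*

*Put $A'=c_1\lambda^{-3/2}A$ and $y_i'=y_i+2\lambda\ell e'$, where $e'\perp e$ is a unit vector. Then, in time $T$,*
$$\Big(|b(0)|^2+A^2\sum_i1_{B_\ell(y_i)}\Big)^{1/2}\rightsquigarrow\Big(|b(T)|^2+A'^2\sum_i1_{B_{\lambda\ell}(y'_i)}\Big)^{1/2}.$$
*The field is bounded, and $|u|\ge A'/4$ on each $B_{\lambda\ell}(y_i')$ for $t$ near $T$.*

*Proof.* Measure length, velocity and time in units of $\ell$, $A$ and $\ell/A$. Then $A=\ell=1$, $T=\mu$, and the viscosity is some $\nu\le\varepsilon$. We choose $\varepsilon$ last.

**Step 1: the desired motion of energy.** The solid torus obtained by rotating $B_\lambda(2\lambda e')$ about the axis has volume $O(\lambda^3)$. Choose an axisymmetric $g\in C_c^\infty(O)$ with
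$$\int g=0,\qquad g\ge-\tfrac12f_0^2,\qquad g\ge c_1^2\lambda^{-3}\ \text{ on this torus}.$$
To do so, fix a negative part supported outside $B_{1/2}$, and add a positive bump of equal mass around the torus. The constant $c_1$ is independent of $\lambda$.

By Lemma 5.1, $-g=\sum_lv_l\cdot\nabla q[v'_l]$. Let $S\subset O$ be a compact axisymmetric set containing the supports of all these fields. Enumerate as $(\xi_j,s_j)$, $1\le j\le J$, the pairs
$$\big(\delta(\sigma v_l+\sigma'v_l'),\ \sigma(2\sigma'-1)\big),\qquad\sigma\in\{-1,1\},\quad\sigma'\in\{0,1\},$$
four for each $l$. Fix $\delta>0$ so small that $|\xi_j|\le f_0/4$. Disjointness of supports gives $q[\xi_j]=\delta^2(q[v_l]+\sigma'q[v'_l])$. Summing first in $\sigma$ and then in $\sigma'$,
$$\sum_js_j\xi_j=0,\qquad\sum_js_j\,\xi_j\cdot\nabla q[\xi_j]=-2\delta^3g.\tag{5.3}$$

Set $\mu=J/(4\delta^3)$, and define $f\geq0$ by
$$f^2=\Big(1-\frac t{4\mu}\Big)f_0^2+\frac t\mu\,g,\qquad0\le t\le\mu.$$
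Then $f\ge f_0/2$, $f(0)\le1$, and $f(\mu)\ge c_1\lambda^{-3/2}$ on the small torus.

**Step 2: fields with equal modulus.** In coordinates centred at each $y_i$, put
$$u_j=b+\xi_j+f_je_\theta,\qquad f_j=\big(f^2-|\xi_j|^2-2\beta\,e\cdot\xi_j\big)^{1/2}\qquad(1\le j\le J),$$
and put $u_j=b$ outside the balls. For small $\varepsilon$, these fields are smooth and divergence-free, $f_j>0$ on $O$, and
$$|u_j|^2=|b|^2+f^2.$$
They all coincide outside the copies of $S$.

At each point, the four fields belonging to a given $l$ depend on at most one of $\sigma,\sigma'$. The signs sum to zero in either variable, so $\sum_js_j\,u_j\otimes u_j=0$. Therefore the divergence-free fields
$$C_j=\sum_{k\le j}s_k\mathcal B(u_k)$$
satisfy $C_0=C_J=0$. With $u_{J+1}=u_1$, define
$$\alpha_j=u_j\cdot(\partial_t-\nu\Delta)u_j-b\cdot(\partial_t-\nu\Delta)b,\qquad\gamma_j=(u_j-u_{j+1})\cdot C_j.$$

Outside the balls, $\alpha_j=0$. Inside them, $\alpha_j=\frac12\partial_tf^2-\nu u_j\cdot\Delta u_j$. Using (5.2) off $S$, and $\min_Sf_0>0$ on $S$, we get
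$$\alpha_j\le\frac g{2\mu}-\frac{f_0^2}{8\mu}+C_\lambda\nu f_0^2.\tag{5.4}$$

**Step 3: comparison with an axisymmetric model.** Let $\gamma_j^0$ be defined like $\gamma_j$, but from the fields
$$u_j^0=\xi_j+(f^2-|\xi_j|^2)^{1/2}e_\theta$$
on $\mathbb R^3$. It is smooth, axisymmetric and supported in $S$. On every copy of $S$,
$$|\gamma_j-\gamma_j^0|\le C_\lambda\varepsilon.\tag{5.5}$$
Indeed, $u_j-u_j^0=O(\varepsilon)$ there, with all spatial derivatives. Also, $\nabla p[u_j]$ is the sum of $\nabla p[b]=O(\varepsilon)$ and the contributions of $u_j\otimes u_j-b\otimes b$ from all the lifted balls. The ball under consideration contributes $\nabla p[u_j^0]+O(\varepsilon)$. By separation and the decay of the kernel, the others contribute $O(\varepsilon^4)$ in total.

Summation by parts, (5.1) and (5.3) give
$$\sum_j\gamma^0_j=\sum_js_j\,u^0_j\cdot\mathcal B(u^0_j)=\sum_js_j\,\xi_j\cdot\nabla\big(\tfrac12f^2+p[fe_\theta]+q[\xi_j]\big)=-\frac{Jg}{2\mu}.\tag{5.6}$$

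**Step 4: correctors.** Take an axisymmetric $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ on $S$. Put $\vartheta=\chi f_0^2/(16\mu)$, and define
$$k_1=0,\qquad k_j'=k_j-\frac g{2\mu}+\vartheta,\qquad k_{j+1}=k'_j-\gamma^0_j-\vartheta.$$
These functions are smooth, axisymmetric and compactly supported in $O$. By (5.6), $k_{J+1}=0$. Set
$$w_j=s_ju_j,\qquad Y_j=s_j\Big(-C_{j-1}+\frac{k_j}{f_j}e_\theta\Big),\qquad Z_j=s_j\Big(-C_j+\frac{k'_j}{f_j}e_\theta\Big),$$
where the swirl terms are placed in every ball. All these fields are divergence-free, and $Y_1=0$.

The left side of (4.3), with viscosity $\nu$, equals
$$b\cdot(\partial_t-\nu\Delta)b+\alpha_j-\frac g{2\mu}+\vartheta.$$
It is negative for small $\varepsilon$, by (5.4). The left side of (4.4) equals $\gamma_j^0-\gamma_j+\vartheta$. It is nonnegative on the copies of $S$ by (5.5), and elsewhere because $\gamma_j=\gamma^0_j=0$. Lemma 4.1 completes the proof. ∎

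**Corollary 5.3 (blow-up on a background).** *There are absolute constants $\varepsilon_0\in(0,1/4)$ and $\ell_0,T_0>0$ with the following property. Let $b$ be a background on $[0,T_0]$ with $|\nabla p[b]|\le\varepsilon_0$. Suppose that $b=\beta(t)e$, with $|\beta|\le\varepsilon_0$, on balls $B_{\ell_0}(y_i)$ whose lifted centres are $1/\varepsilon_0$-separated. Then*
$$\Big(|b(0)|^2+\tfrac1{16}\sum_i1_{B_{\ell_0}(y_i)}\Big)^{1/2}\rightsquigarrow|b(T_0)|$$
*in time $T_0$, through a field having a forward singularity in each $\overline{B_{\ell_0}(y_i)}\times\{T_0\}$.*

*Proof.* Fix $\lambda$ with $c_1\lambda^{-3/2}\ge\lambda^{-1}$. Put
$$\ell_0=4/\varepsilon(\lambda),\qquad\ell_k=\lambda^k\ell_0,\qquad A_k=\lambda^{-k}/4,\qquad T_0=\sum_{k\ge0}\mu\ell_k/A_k.$$
If $\varepsilon_0$ is small, Proposition 5.2 applies with $(A_k,\ell_k)$ on the successive intervals of length $\mu\ell_k/A_k$. The balls are nested and shrink to points, while the speed on them tends to infinity. The endpoint functions converge almost everywhere to $|b(T_0)|$. Concatenating gives the result. ∎

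## 6. Many singularities in a uniform flow

To use Corollary 5.3 in a flow of unit speed, we must almost stop the flow in some balls without appreciably increasing its speed elsewhere. We divert the displaced flux through thin, wide discs.

**Lemma 6.1.** *Let $s$ be large, and put $L=(\log s)^2$ and $\kappa=s^{-2}\log s$. There is a smooth divergence-free field $W_0$, supported in $\{\rho\le2s,\ |z|\le2L^2\}$ and equal to $-e$ on $B_1$, and a function $m$ with*
$$0<m\le1,\qquad m\lesssim\exp(-|z|/L)\,(1+\rho)^{-2},$$
*such that, for $0\le k\le2$,*
$$|W_0\cdot e+m|\lesssim\kappa,\qquad|\nabla^k(W_0\cdot e)|\lesssim m+\kappa,\qquad|\nabla^kW_0^\perp|^2\lesssim\frac m{(\log s)^2}.\tag{6.1}$$
*Here $\perp$ denotes the component perpendicular to $e$.*

*Proof.* Fix smooth even functions $M,\chi_0:\mathbb R\to(0,1]$, equal to 1 on $[-1,1]$, with $M(t)=t^{-2}$ and $\chi_0(t)=\exp(-|t|)$ for $|t|\ge2$. Let $\eta$ be an even cutoff, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Put
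$$m=\chi_0(z/L)M(\rho),\qquad\chi(z)=\chi_0(z/L)\,\eta(z/L^2),\qquad G(\rho)=\frac{2\eta(\rho/s)}{\rho^2}\int_0^\rho M(t)\,t\,dt,$$
$$W_0=\tfrac12\chi'(z)G(\rho)\,x^\perp-\chi(z)\big(G+\tfrac12\rho G'\big)e.$$
This field is divergence-free, has the required support, and equals $-e$ on $B_1$.

We have $G+\frac12\rho G'=M\eta(\rho/s)+O(\kappa)$, and the derivatives of the error are also $O(\kappa)$. Moreover, $m\lesssim s^{-2}$ wherever $\rho\ge s$ or $|z|\ge L^2$. Finally,
$$|\nabla^kM|\lesssim M,\qquad|\chi^{(k)}|\lesssim L^{-k}\chi_0(z/L),\qquad|\nabla^k(Gx^\perp)|\lesssim M^{1/2}\log s.$$
These bounds give (6.1). ∎

**Proposition 6.2.** *Fix $C_0$, and let $\Lambda$ be sufficiently large. Let $u_0$ be a smooth divergence-free field on a torus, equal to a unit vector $e$ on an embedded ball $B_\Lambda$. Suppose that, everywhere,*
$$|u_0|\ge\Lambda^{-10},\qquad|\nabla^ku_0|\le C_0\Lambda^{-k}\ \ (0\le k\le2),\qquad u_0\cdot\Delta u_0\ge-C_0\Lambda^{-2}|u_0|^2.\tag{6.2}$$
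*Then $|u_0|\rightsquigarrow\frac12|u_0|$ in time at most $\Lambda^2$, through a field with at least $\Lambda^3/(\log\Lambda)^9$ forward singularities at mutual parabolic distances at least $\Lambda^{2/5}/4$.*

*Proof.* Put
$$n=\lfloor\Lambda^{1/5}\rfloor,\qquad r=n^2,\qquad s=n^3.$$
Then $\kappa\approx r^{-3}\log r$ and $\Lambda^{-2}\le r^{-5}$. Let $R_0\geq\ell_0$ be a large integer, fixed in Step 2 in terms of $C_0$. Constants may depend on $C_0$ and, except in Step 2, on $R_0$.

**Step 1: packing the discs.** Let $\pi:\mathbb Z\to\{0,\dots,n-1\}^2$ be $n^2$-periodic and bijective on each period. In coordinates $(x^\perp,z)$, let the $y_i$ be those points
$$\big(5R_0s\,k+r\pi(j),\ 5R_0L^2j\big),\qquad k\in\mathbb Z^2,\ j\in\mathbb Z,$$
which lie in $B_{\Lambda/4}$. Their number is at least
$$c\Lambda^3/(s^2L^2)\gtrsim\Lambda^3r^{-3}(\log r)^{-4}.\tag{6.3}$$
They are $r$-separated. Indeed, if $|j-j'|\ge n^2$, the heights differ by at least $r$. Otherwise, the transverse positions of two distinct points differ by a nonzero element of $r\mathbb Z^2$.

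The discs $y_i+\{\rho\le2R_0s,\ |z|\le2R_0L^2\}$ are disjoint and lie in $B_{\Lambda/2}$. Put
$$W=\sum_iW_0\big((x-y_i)/R_0\big).$$
Let $\tilde m$ equal $m((x-y_i)/R_0)$ on the $i$th disc, and zero off the discs. We claim that
$$\int_{B_r(x)}\tilde m\lesssim L\log s\qquad\text{for every }x.\tag{6.4}$$
There are $O(1)$ centres within $4r$ of $x$, and each contributes $O(L\log s)$. Any other disc meeting $B_r(x)$ has its centre within height $2r$ of $x$, at transverse distance comparable to $2^jr$ for some $1\le j\lesssim\log s$. By separation, there are $O(4^j)$ such centres for each $j$. Each contributes $\lesssim Lr^2/(2^jr)^2=L4^{-j}$. This proves (6.4).

Since $-W\cdot e\le\tilde m+C\kappa$, summing the heat kernel over balls of radius $r$ gives
$$e\cdot\exp(r^2\Delta)W\ge-Cr^{-3}(\log r)^3.\tag{6.5}$$

We now describe one *round*, starting from $\alpha|u_0|$ with $\alpha\in[1/2,1]$.

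**Step 2: blow-up.** For $0\le t\le T_0$, put
$$h=u_0+\gamma(t)W,\qquad\gamma(t)=1-\varepsilon_0+\frac{\varepsilon_0t}{2T_0}.$$
On the discs, (6.1) gives, for large $s$,
$$h\cdot e=1-\gamma\tilde m+O(\kappa)\ge\varepsilon_0/4,$$
$$|h|^2\le(1-\gamma\tilde m)^2+\frac{C\tilde m}{(\log s)^2}+C\kappa\le1+C\kappa,$$
$$h\cdot W\le-\tilde m+\gamma\tilde m^2+\frac{C\tilde m}{(\log s)^2}+C\kappa\le-\frac{\varepsilon_0}4\tilde m+C\kappa,$$
and $|h\cdot\Delta W|\le CR_0^{-2}(\tilde m+\kappa)$. Hence, if $R_0$ is large,
$$h\cdot(\partial_t-\Delta)h\le\Big(-\frac{\varepsilon_0^2}{8T_0}+CR_0^{-2}\Big)\tilde m+C\kappa\le C'\kappa|h|^2.$$
The last bound also holds off the discs, by (6.2). For a large constant $C_1$, therefore,
$$b=\alpha\exp\big(-C_1\kappa(1+t)\big)\,h$$
is a background with $|b(0)|\le\alpha|u_0|$.

On each $B_{R_0}(y_i)$ we have $b=\beta(t)e$ with $0<\beta\le\varepsilon_0$. By (4.1), $|\nabla p[b]|\le C/R_0\le\varepsilon_0$ for large $R_0$. Since $\varepsilon_0^2+1/16\le\alpha^2$, we also have
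$$|b(0)|^2+\tfrac1{16}\sum_i1_{B_{\ell_0}(y_i)}\le\alpha^2|u_0|^2.$$
Corollary 5.3 gives $\alpha|u_0|\rightsquigarrow|b(T_0)|$, with a forward singularity within distance $\ell_0$ of every $y_i$.

**Step 3: recovery.** Restart the clock. For $0\le t\le r^2$, put
$$\tilde h=u_0+(1-\varepsilon_0/2)\exp(t\Delta)W,$$
so that $\tilde h(0)=h(T_0)$.

In $B_\Lambda$, this field solves the heat equation. Since $W\cdot e\ge-1-C\kappa$ everywhere, we also have $\tilde h\cdot e\ge\varepsilon_0/4$ there.

Outside $B_\Lambda$,
$$|\exp(t\Delta)W|\le C\exp(-c\Lambda^2/r^2)\le\Lambda^{-30}.$$
By (6.2), in this region $|\tilde h|\ge(1-\Lambda^{-20})|u_0|$ and
$$\tilde h\cdot(\partial_t-\Delta)\tilde h=-\tilde h\cdot\Delta u_0\le C\Lambda^{-2}|\tilde h|^2.$$

Thus every positive constant multiple of $\exp(-C_2\Lambda^{-2}t)\tilde h$ is a background, for a suitable $C_2$. By (6.5) inside $B_\Lambda$, and the preceding bound outside it,
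$$|\tilde h(r^2)|\ge\big(1-Cr^{-3}(\log r)^3\big)|u_0|.$$
Apply Corollary 4.2. Since $\kappa\lesssim r^{-3}\log r$ and $r^2\Lambda^{-2}\le r^{-3}$, the whole round gives
$$\alpha|u_0|\rightsquigarrow\big(1-Cr^{-3}(\log r)^3\big)\,\alpha|u_0|\qquad\text{in time }T_0+r^2.$$

**Step 4: repetition.** Perform $\lfloor r^3/(\log r)^4\rfloor$ rounds, starting with $\alpha=1$. The factor $\alpha$ stays above $1/2$, and the total time is at most $r^5\le\Lambda^2$. By (6.3), we obtain $\gtrsim\Lambda^3(\log r)^{-8}$ forward singularities. Those in the same round are at least $r-2\ell_0$ apart in space. Those in different rounds are at least $r^2$ apart in time. ∎

## 7. Proof of Theorem B

Work on the unit torus. Let $[\beta,A,R]$, with $\beta>0$, denote a function $(\beta^2+A^21_B)^{1/2}$, where $B$ is a ball of radius $R$. Its centre is irrelevant. We alternate two moves.

**Concentration.** Apply Proposition 5.2 with one ball and the spatially constant background $b=2^{-t/T}\beta e$. If
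$$R\le\varepsilon(\lambda),\qquad\beta/A\le\varepsilon(\lambda),\qquad AR\ge\max\{1/\varepsilon(\lambda),\mu(\lambda)\},\tag{7.1}$$
then, in time at most $R^2$,
$$[\beta,A,R]\rightsquigarrow[\beta/2,\ c_1\lambda^{-3/2}A,\ \lambda R].\tag{7.2}$$

**Production of singularities.** Fix a smooth divergence-free field $\Phi$ with $|\Phi|\le1/2$ which equals $F/4$ outside a closed ball $B'\subset O$, does not vanish on $B'$, and is constant on a smaller ball.

To construct it, fix $x_0\in O$ and use the Poincaré lemma to write $(F(x_0)-F)/4=\operatorname{curl}\mathcal A$, with $|\mathcal A|\lesssim|x-x_0|^2$. Then take $\Phi=F/4+\operatorname{curl}(\chi\mathcal A)$, where $\chi$ is a standard cutoff to a sufficiently small ball about $x_0$.

Let $x_B$ be the centre of $B$, and put $u_0=\beta e+A\Phi((x-x_B)/R)$. If $\beta/A$ is small, then
$$\beta\le|u_0|\le[\beta,A,R],\qquad|\nabla^ku_0|\lesssim AR^{-k},\qquad u_0\cdot\Delta u_0\ge-CR^{-2}|u_0|^2.$$
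Outside the rescaled $B'$, this follows from (5.2) and $F\cdot e=0$. Inside it, use $cA\le|u_0|\le A$.

On a ball of radius $c_2R$, the field $u_0$ is a constant vector of length $U\approx A$. Here $c_2\in(0,1)$ is an absolute constant, taken small enough that $\frac12|u_0|\ge[\beta/2,c_2A,c_2R]$.

Rescale by $u\mapsto U^{-1}u(x/U,t/U^2)$. Proposition 6.2 then applies with $\Lambda=c_2RU$ and an absolute $C_0$, provided that
$$A/\beta,\qquad AR,\qquad\beta(AR)^{10}/A\qquad\text{exceed an absolute constant}.\tag{7.3}$$
Scaling back, we obtain
$$[\beta,A,R]\rightsquigarrow[\beta/2,\ c_2A,\ c_2R]\tag{7.4}$$
in time at most $R^2$, with
$$\gtrsim\frac{(AR)^3}{(\log(AR))^9}\ \text{ forward singularities, separated by }\gtrsim\frac{(AR)^{2/5}}A.\tag{7.5}$$

**Iteration.** Stage $k$ consists of (7.2), with a parameter $\lambda_k\le\lambda_0$, followed by (7.4). Thus
$$\beta_{k+1}=\beta_k/4,\qquad A_{k+1}=c_1c_2\lambda_k^{-3/2}A_k,\qquad R_{k+1}=c_2\lambda_kR_k.$$
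Fix $\lambda_0$ so small that, whenever $\lambda_k\le\lambda_0$, the quantity $1/R$ and the three quantities in (7.3) all at least double during stage $k$. This is possible because each is multiplied by a constant times a negative power of $\lambda_k$.

Take $\beta_0=1$, an initial radius at most $\varepsilon(\lambda_0)$, and $A_0$ sufficiently large. The parameters between the two moves differ from those at the end of the stage only by absolute factors, so (7.3) always holds. Condition (7.1) always holds for $\lambda=\lambda_0$. For each fixed smaller $\lambda$, it holds from some stage on, independently of the earlier choices. We can therefore choose admissible $\lambda_k\to0$.

The total duration is at most $2\sum_kR_k^2<\infty$. Concatenate all the stages and set $u=0$ afterwards. By Section 4, $(u,p[u])$ solves the Navier–Stokes inequality in the stated spaces. It is bounded during the first move and vanishes for large times, so $\Sigma$ is compact.

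It remains to count. We have
$$A_{k+1}^2R_{k+1}^3=c_1^2c_2^5\,A_k^2R_k^3,$$
and $k^{-1}\log(1/R_k)\to\infty$ because $\lambda_k\to0$. Hence $A_k=R_k^{-3/2+o(1)}$. By (7.5), the set $\Sigma_-$ contains at least $R_k^{-3/2+o(1)}$ points at mutual parabolic distances at least $R_k^{13/10+o(1)}$. Therefore
$$\dim_B\Sigma_-\ge\frac{3/2}{13/10}=\frac{15}{13}.$$
Theorem C gives $\dim_B\Sigma\le15/13$, which completes the proof. ∎
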